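\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\RE}{\mathrm{RE}}
\newcommand{\EXP}{\mathbf{E}}

\title{The Linearity Coefficient of the Random Edge Rule\\ in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We determine the worst-case behavior of the simplex algorithm with the
  ``random edge'' pivot rule on $3$-dimensional polytopes with $n$ facets:
  the expected number of steps is $\frac{4833}{3584}\,n+O(1)$.
  Kaibel, Mechtel, Sharir, and Ziegler had placed the coefficient between
  $1.3473$ and $1.4943$; its value is $1.34849\ldots$\,.
  The lower bound is attained by simple polytopes that arise from a
  tetrahedron by vertex cuts. The upper bound needs neither simplicity nor
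  planarity, and its proof can be checked by hand.
\end{abstract}

\section{Introduction}

Let $P$ be a convex polytope and $\varphi$ a linear functional that takes
distinct values on the vertices of~$P$. The simplex algorithm walks along
$\varphi$-decreasing edges until it reaches the minimal vertex. Under the
\emph{random edge} rule (RE), each step uses one of the decreasing edges at the
current vertex, all with the same probability. We write $\EXP(v)$ for the
expected number of steps from the vertex~$v$.

The rule is easy to state, but few sharp results about it are known. In high
dimensions it can take superpolynomially many steps, as Matou\v{s}ek and
Szab\'o~\cite{MS} showed for abstract cubes and Friedmann, Hansen, and
Zwick~\cite{FHZ} for linear programs. G\"artner and Kaibel~\cite{GK} gave a
general upper bound in terms of the number of vertices.

In dimension three, every monotone path has length linear in the number $n$ of
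facets, so the question is the constant. Kaibel, Mechtel, Sharir, and
Ziegler~\cite{KMSZ} introduced the \emph{linearity coefficient}
\[
\Lambda(\RE)\ :=\ \limsup_{n\to\infty}\ \frac1n\,\max_{P,\varphi,v}\EXP(v),
\]
where $P$ ranges over the simple $3$-polytopes with $n$ facets. They computed
the analogous coefficient exactly for several other pivot rules. For random
edge their main result is
\[
1.3473\ <\ \tfrac{1897}{1408}\ \le\ \Lambda(\RE)\ \le\ \tfrac{130}{87}\ <\ 1.4943
\]
(see also the earlier version~\cite{KMSZ0}). To our knowledge, neither bound has
been improved since. We close the gap. Throughout the paper,
\[
\lambda\ :=\ \frac{4833}{3584}\ =\ 1.34849\ldots
\]

\begin{theorem}\label{thm:main}
  For every $n\ge4$, the largest value of\/ $\EXP(v)$ on $3$-polytopes with
  $n$ facets lies between $\lambda(n-17)$ and $\lambda(n-1)$, whether or not
  the polytopes are required to be simple. In particular,
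  \[
  \Lambda(\RE)\ =\ \frac{4833}{3584}.
  \]
\end{theorem}

The lower bound, in Section~\ref{sec:lower}, follows the method
of~\cite{KMSZ}: copies of a fixed configuration are strung along a backbone
and evaluated as a flow. Our configuration uses $14$ facets instead of~$11$.

The upper bound, in Section~\ref{sec:upper}, is proved by induction, as
in~\cite{KMSZ}, but with a different hypothesis. Besides the expected length
of one walk, we bound weighted averages over \emph{two} starting edges. The
bound depends on whether the two edges lead into a part of the graph that has
no other entrance and only one exit. This lets $3$-connectivity act at all
distances. Exchange arguments, prepared in Section~\ref{sec:basics}, keep the
number of cases small. Local rewiring of acyclic cubic graphs has also been
used by Cl\'ement and Guyer~\cite{CG}, to bound the number of monotone paths.

\section{Basics}\label{sec:basics}

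A \emph{network} $N$ is a finite acyclic directed graph, parallel edges
allowed, in which some edges (the \emph{inputs}) have no tail and exactly one
edge (the \emph{output}) has no head. Each vertex is either a
\emph{$1$-vertex}, with two in-edges and one out-edge, or a \emph{$2$-vertex},
with one in-edge and two out-edges. A single edge is a network. We write $|N|$
for the number of $1$-vertices. If $N$ has $k$ inputs, then it has $|N|+1-k$
$2$-vertices. For an edge $e$, let $E(e)$ be the expected number of vertices
visited by the directed random walk that starts on~$e$.

The subnetwork \emph{generated} by some edges consists of the vertices
reachable from them, together with all incident edges. Edges that lose their
tail become inputs. The values $E(e)$ do not change.

Consider a nonempty vertex set $X$ with exactly one leaving edge. The tail of
that edge is the last vertex of $X$ in a topological order, hence a
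$1$-vertex. Therefore
\begin{equation}\label{eq:succ}
  \text{$X$ contains both successors of each of its $2$-vertices.}
\end{equation}
We call $X$ a \emph{bead} if it has exactly one entering edge, and a
\emph{gadget} if it has exactly two. (Inputs and the output count as entering
and leaving edges.) A gadget is itself a network with two inputs. Subnetworks
and gadgets of bead-free networks are bead-free.

\begin{lemma}\label{lem:reduce}
  Let $(V,A)$ be an acyclic orientation of a simple $3$-connected graph, with a
  unique source and a unique sink. Then there is a bead-free network $N$ with
  $|N|=|A|-|V|+1$ such that $\EXP(v)\le\max_e E(e)$ for all $v\in V$.
\end{lemma}

\begin{proof}
  Delete the source, so that its edges become inputs, and attach an output to
  the sink. Replace each remaining vertex $v$ by a tree $T_v$, in which
  $1$-vertices first merge the in-edges of $v$ into one edge, and $2$-vertices
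  then split this edge into the out-edges of~$v$. As $v$ has degree at least
  three, $T_v$ is not empty. The number of $1$-vertices is the sum of
  $\operatorname{indeg}(v)-1$ over these vertices, which is $|A|-|V|+1$.

  Working upwards from the sink, assign the out-edges of $v$ to the leaves of
  $T_v$ so that the expected $E$-value of the edge by which the walk leaves
  $T_v$ is at least the uniform average. This is possible by averaging over all
  assignments. Inductively, $E(e)\ge1+\EXP(v)$ for every edge $e$
  entering~$v$. The claimed inequality follows, also for the source.

  Suppose that $X$ is a bead. From the original graph delete the edges that
  enter or leave $X$, and the vertices $v$ for which $T_v$ meets both $X$ and
  its complement. At most two items are deleted, so the rest is connected, and
  it contains the source. Hence no $T_v$ is contained in~$X$. So $X$ lies in at
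  most two of the trees and spans a forest. But $X$ has $m\ge2$ vertices and
  spans $(3m-2)/2\ge m$ edges, a contradiction.
\end{proof}

Two inputs form a \emph{closed} pair if they are the entering edges of a
gadget, and an \emph{open} pair otherwise. We write $e=(f,f')$ if $e$ enters a
$2$-vertex with out-edges $f,f'$. Two facts about a bead-free network will be
used repeatedly.
\begin{itemize}
\item[(O1)] Suppose that a vertex set $W$ is entered by a single input, or by
  an open pair of inputs, and has exactly two leaving edges $u,r$. Then $u,r$
  is an open pair in the subnetwork they generate. (Otherwise add $W$ to the
  gadget that they enter.)
\item[(O2)] Join two inputs $r,r'$ by a new $2$-vertex, with new input
  $v=(r,r')$. Then every bead is entered by $v$, and there is no bead if $r,r'$
  is open. (A bead contains the new vertex. By~\eqref{eq:succ}, the rest of it
  is a gadget entered by $r,r'$.)
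\end{itemize}

Now give the inputs nonnegative weights $p(x)$ with sum~$1$, and fix
$\kappa>1$. The \emph{value} of $N$ is $\sum_x p(x)E(x)-\kappa|N|$. The
\emph{flow} $p(e)$ is the probability that the walk uses $e$ when its starting
input is drawn according to the weights. A bead is \emph{light} if its
entering edge has flow at most~$\frac12$.

\begin{lemma}\label{lem:light}
  If all beads of $N$ are light, then $N$ can be made bead-free without
  changing the inputs, increasing $|N|$, or decreasing the value. Open pairs
  remain open.
\end{lemma}

\begin{proof}
  A bead $X$ has $k$ $1$-vertices and $k$ $2$-vertices, for some $k\ge1$.
  Replacing it by a single edge raises the value by at least
  $\kappa k-\frac12\cdot2k>0$ and does not change the other flows. Each bead or
  gadget of the new network gives one of the old network with the same entering
  edges, after adding $X$ if necessary. So we may iterate.
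\end{proof}

The \emph{tree} of an edge $e$ consists of $e$, the $2$-vertices reachable from
$e$ through $2$-vertices only, and their out-edges. Its \emph{leaves} are those
of its edges that enter $1$-vertices, and $e$ has \emph{depth}~$0$. We call $e$
\emph{tidy} if the following hold.
\begin{itemize}
\item[(T1)] If $f,f'$ are edges of the tree, $f$ has smaller depth than $f'$,
  and $f'$ is not reachable from $f$, then $E(f)\ge E(f')$.
\item[(T2)] Let $w$ be a $1$-vertex with in-edges $t,t'$, where $t$ is a leaf
  of the tree. If $t'$ is not reachable from $e$, then $e=t$ or $e=(t,r)$ for
  some edge~$r$. If $t'$ is also a leaf of the tree, then $e=(t,(t',r))$ for
  some $r$, up to interchanging $t$ and~$t'$.
\end{itemize}
Tidiness is inherited by subnetworks. For fixed $M$ we shall maximize the value
over three classes of bead-free networks with $|N|\le M$:
\begin{itemize}
\item those with a designated input of weight~$1$;
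\item those with a designated open pair of inputs, with prescribed weights of
  sum~$1$;
\item those with exactly two inputs, with prescribed weights.
\end{itemize}
Each class is finite up to isomorphism.

\begin{lemma}\label{lem:tidy}
  If $N$ has maximal value in one of these classes, then every edge $e$ with
  positive flow is tidy.
\end{lemma}

\begin{proof}
  Each modification below replaces a vertex set $W$ by a set $W'$ with the same
  connections to the rest of the network. Every vertex of $W'$ is reached from
  the head of $e$ along out-edges of $2$-vertices of~$W'$.
  By~\eqref{eq:succ}, a bead or gadget of the new network contains $W'$, or is
  disjoint from $W'$, or is entered by an out-edge of a $2$-vertex. In the
  first two cases it corresponds to a bead or gadget of~$N$. Hence all new
  beads are light, and open pairs stay open. By Lemma~\ref{lem:light}, no such
  modification can raise the value without raising~$|N|$.

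  Exchanging the heads of $f$ and $f'$ changes the value by
  $(p(f)-p(f'))(E(f')-E(f))$. This proves (T1).

  For (T2), let $u$ be the out-edge of $w$, and assume that $t'$ is a leaf of
  the tree or is not reachable from~$e$. Suppose that $f$ is an edge of the
  tree, of smaller depth than $t$, from which $w$ is not reachable. By (T1),
  $E(f)\ge E(t)>E(u)$. Redirect $f$ into $w$, redirect $u$ to the old head of
  $f$, and redirect $t$ to the old head of~$u$. The network stays acyclic, and
  its value rises by
  \[
  p(f)-p(t)+p(t')\bigl(E(f)-E(u)\bigr)\ >\ 0 .
  \]
  So there is no such $f$, and the same holds for $t'$ if it is a leaf.

  If $t'$ is not reachable from $e$, this forces $t$ to have depth at most~$1$.
  If both are leaves, then they have different tails, since $N$ has no bead.
  This leaves only $e=(t,(t',r))$, up to symmetry, and $e=((t,r),(t',r'))$. In
  the latter case delete $w$ and put $e=(u,(r,r'))$. Both $E(e)$ and $|N|$ drop
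  by exactly~$1$, so the value rises by $\kappa-p(e)>0$.
\end{proof}

\section{The Random Edge Rule}

\subsection{Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
  For every $n\ge4$ there are a simple $3$-polytope with $n$ facets, a
  functional~$\varphi$, and a vertex $v$ with $\EXP(v)\ge\lambda(n-17)$.
\end{theorem}

\begin{proof}
  We use networks with two inputs, called the \emph{main} and the \emph{side}
  input. Given $m\ge2$ of them, define $\langle G_1,\dots,G_m\rangle$ as
  follows.
  \begin{itemize}
  \item For $i<m$, the output of $G_i$ is the main input of $G_{i+1}$.
  \item The new main input enters a path of new $2$-vertices
    $s_0,\dots,s_{m-2}$, which continues as the side input of~$G_m$.
  \item The other out-edge of $s_0$ is the main input of $G_1$. For
    $1\le i\le m-2$, the other out-edge of $s_i$ is the side input of~$G_i$.
  \item The side input of $G_{m-1}$ is the new side input.
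  \end{itemize}
  Let $K_1$ be a single $1$-vertex, and put
  \[
  K_2=\langle K_1,K_1\rangle,\qquad K_3=\langle K_1,K_1,K_1\rangle,\qquad
  K_4=\langle K_1,K_1,K_2\rangle .
  \]
  Then $|K_i|=i$. The $E$-values of the main and side inputs of
  $K_1,\dots,K_4$ are $(1,1)$, $(\frac52,2)$, $(4,2)$, and
  $(\frac{43}8,\frac72)$. In this notation, the configuration of~\cite{KMSZ} is
  $\langle K_1,K_1,K_2,K_3,K_4\rangle$. Ours is
  \[
  K\ =\ \langle K_1,K_1,K_2,K_3,K_3,K_4\rangle,\qquad |K|=14 .
  \]
  Send one unit of flow into the main input of $K$. The expected numbers of
  vertices visited in its parts are as follows.
  \begin{center}
    \renewcommand{\arraystretch}{1.25}
    \begin{tabular}{|l|c|c|c|c|c|c|c|}
      \hline
      & $s_0,\dots,s_4$ & $K_1$ & $K_1$ & $K_2$ & $K_3$ & $K_3$ & $K_4$\\
      \hline
      main flow & & $\frac12$ & $\frac34$ & $\frac78$ & $\frac{15}{16}$
        & $\frac{31}{32}$ & $\frac{31}{32}$\\
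      side flow & & $\frac14$ & $\frac18$ & $\frac1{16}$ & $\frac1{32}$
        & $0$ & $\frac1{32}$\\
      $256\times$ visits & 496 & 192 & 224 & 592 & 976 & 992 & 1361\\
      \hline
    \end{tabular}
  \end{center}
  The total is $\frac{4833}{256}=14\lambda$.

  To realize $K$, we cut off vertices of a simple polytope by planes through
  three generic points on the incident edges, close to the vertex. A cut adds
  one facet. The points on ascending edges lie above those on descending edges,
  and the order of two points on the same side can be prescribed. Thus a
  $1$-vertex can be turned into $K_2$, with either in-edge as the main input.
  A $2$-vertex can be turned into two $2$-vertices $s'\to s''$ and a $1$-vertex
  entered from both, where a prescribed one of the two old out-edges leaves the
  $1$-vertex. Repeating the second cut at the top vertex of $K_2$ yields
  $\langle K_1,\dots,K_1\rangle$ of any length. By recursion, any $1$-vertex
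  can be replaced by $K$, using $13$ cuts.

  Let $n\ge18$ (otherwise there is nothing to prove) and
  $k=\lfloor(n-4)/14\rfloor$. Start at the $2$-vertex of a tetrahedron and apply
  the second cut $k$ times, always at the highest new vertex, to create a
  directed path of $k$ $1$-vertices. This is the backbone. Replace each of its
  vertices by $K$, with the main inputs along the path. There are now $4+14k$
  facets; add the missing ones by cutting off the maximal vertex repeatedly. The
  walk from the top vertex $v$ of the first copy of $K$ traverses all $k$ copies
  from their main inputs. Hence $\EXP(v)\ge14\lambda k\ge\lambda(n-17)$.
\end{proof}

\subsection{Upper Bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
  Let $(V,A)$ be an acyclic orientation of a simple $3$-connected graph, with a
  unique source and a unique sink. Then $\EXP(v)\le\lambda\,(|A|-|V|+1)$ for
  all $v\in V$.
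\end{theorem}

The graph of a $3$-polytope with $n$ facets, oriented by $\varphi$, satisfies
these hypotheses~\cite[Lect.~3]{Zie}, and $|A|-|V|+1=n-1$ by Euler's formula.
So Theorems~\ref{thm:lower} and~\ref{thm:upper} imply Theorem~\ref{thm:main}.

For an edge $e$ of a network $N$ put
\[
[e]\ :=\ E(e)-\lambda|N|,\qquad\text{and}\qquad
L_d(x,y)\ :=\ (1-2^{-d})[x]+2^{-d}[y].
\]
Primes refer to a network $N'$, and $[e]_G$ is computed within a gadget~$G$.
Numerical values are given in the unit $\omega=\frac1{3584}$. We set
\[
\mu:=\lambda-1=1249\,\omega,\qquad \delta:=68\,\omega .
\]
The \emph{profile} of a network with exactly two inputs $x,y$ is
$([x],[y],|N|)$. We compare it with the following five triples
$\pi_k=(\xi_k,\eta_k,\nu_k)$. The first four are the profiles of
$K_1,\dots,K_4$, and the fifth accounts for all large networks.
\begin{center}
  \renewcommand{\arraystretch}{1.2}
  \begin{tabular}{|c|l|r|r|}
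    \hline
    $k$ & $\pi_k$ & $\xi_k/\omega$ & $\eta_k/\omega$\\
    \hline
    1 & $(1-\lambda,\ 1-\lambda,\ 1)$ & $-1249$ & $-1249$\\
    2 & $(\frac52-2\lambda,\ 2-2\lambda,\ 2)$ & $-706$ & $-2498$\\
    3 & $(4-3\lambda,\ 2-3\lambda,\ 3)$ & $-163$ & $-7331$\\
    4 & $(\frac{43}8-4\lambda,\ \frac72-4\lambda,\ 4)$ & $-68$ & $-6788$\\
    5 & $(0,\ 1-5\lambda,\ 7)$ & $0$ & $-20581$\\
    \hline
  \end{tabular}
\end{center}
For $\alpha,\beta,\gamma\ge0$ let
$F(\alpha,\beta,\gamma):=\max_k(\alpha\xi_k+\beta\eta_k-\gamma\nu_k)$. Since
$\pi_1$ maximizes each of $\xi+\eta$, $2\xi+\eta$, and $-\nu$,
\begin{equation}\label{eq:flat}
  F(\alpha,\beta,\gamma)=-\mu(\alpha+\beta)-\gamma
  \qquad\text{if }\beta\le\alpha\le2\beta .
\end{equation}
For $d\ge1$ and $\varepsilon=2^{-d}$ define
\[
g_d:=-F(1-\varepsilon,\varepsilon,0),\qquad
h_d:=-F(1-\varepsilon,0,\varepsilon\lambda),\qquad
q_d:=-F(1-\varepsilon,\tfrac\varepsilon2,\tfrac{\varepsilon\lambda}2)-\varepsilon .
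\]
Explicitly,
\begin{align*}
  g_d/\omega&=\min\{1249,\ 706+1792\varepsilon,\ 163+7168\varepsilon,\
     68+6720\varepsilon,\ 20581\varepsilon\},\\
  h_d/\omega&=\min\{1249+3584\varepsilon,\ 706+8960\varepsilon,\
     163+14336\varepsilon,\ 68+19264\varepsilon,\ 33831\varepsilon\},\\
  q_d/\omega&=\min\{1249-1792\varepsilon,\ 706+1792\varepsilon,\
     163+7168\varepsilon,\ 68+9408\varepsilon,\ 23622\varepsilon\}.
\end{align*}
The next table lists these numbers and defines $c_1,\dots,c_8$. We also put
$c_9:=c_8/2$.
\begin{center}
  \begin{tabular}{|c|r|r|r|r|r|r|r|r|}
    \hline
    $d$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8\\
    \hline
    $c_d/\omega$ & 3584 & 3231 & 2430 & 1500 & 889 & 527 & 312 & 170.5\\
    $g_d/\omega$ & 1249 & 1154 & 908 & 488 & 278 & 173 & 120.5 & 80.3\dots\\
    $h_d/\omega$ & 3041 & 2145 & 1697 & 1059 & 611 & 369 & 218.5 & 132.1\dots\\
    $q_d/\omega$ & & 801 & 930 & 611 & 362 & 215 & 141.5 & 92.2\dots\\
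    \hline
  \end{tabular}
\end{center}
Note that $c_1=1$, $c_2=\frac94-\lambda$, $c_3=\frac{27}8-2\lambda$,
$g_1=\mu$, $h_1=\mu+\frac12$, and $g_d\le c_d$. The $h_d$ decrease, and
$h_d\ge\frac{15}4\,2^{-d}$ for all $d\ge3$. Finally, for $2\le d\le8$,
\begin{equation}\label{eq:table}
  c_d\le q_d+c_{d+1}\qquad\text{and}\qquad c_d\le h_d+g_d,
\end{equation}
where the second inequality has a margin of at least $\delta$ if $d\le3$.

\begin{proposition}\label{prop:main}
  Let $N$ be a bead-free network.
  \begin{itemize}
  \item[\rm(A)] $[x]\le0$ for every input $x$.
  \item[\rm(B)] $L_d(x,y)\le-c_d$ for every open pair $x,y$ and $1\le d\le9$.
  \item[\rm(C)] If $x,y$ are the only two inputs, then
    $\alpha[x]+\beta[y]-\gamma|N|\le F(\alpha,\beta,\gamma)$ for all
    $\alpha\ge\beta\ge0$ and $\gamma\ge0$.
  \item[\rm(D)] $L_d(x,y)\le-g_d$ for any two distinct inputs $x,y$ and
    $1\le d\le8$.
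  \end{itemize}
\end{proposition}

Theorem~\ref{thm:upper} follows from Lemma~\ref{lem:reduce} and (A), applied to
the subnetwork generated by a single edge.

We prove the proposition by induction. It is trivial for $|N|=0$. From now on,
fix $M\ge1$ and \emph{assume that it holds for all networks with fewer than $M$
$1$-vertices}. We shall prove (A)--(D), in this order, for $|N|\le M$.

The hypothesis has two immediate consequences. First, if $|N|\le M$ and $k\ge1$
of the $1$-vertices are not reachable from an input $x$, then
$[x]\le-\lambda k$, by (A) for the subnetwork generated by~$x$. Second, in a
network with fewer than $M$ $1$-vertices, (B) and (D) remain valid if the input
of weight $2^{-d}$ is a new edge $v=(r,r')$ as in (O2). Indeed, any bead is
then light, and Lemma~\ref{lem:light} applies.

The following lemma describes how a walk first meets the rest of the network.

\begin{lemma}\label{lem:side}
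  Let $N$ be bead-free with $|N|\le M$, and let $x\ne y$ be tidy inputs. Then
  one of the following holds.
  \begin{itemize}
  \item[\rm(i)] $[x]\le-h_1$.
  \item[\rm(ii)] For some $i$ with $1\le i<|N|$ we have $[x]\le-h_{i+1}$ and
    $[y]\le-\lambda i$. If $i=1$, then $x=(t,(t',r))$, where $t,t'$ enter the
    same $1$-vertex.
  \item[\rm(iii)] $x$ enters a gadget $G$ whose other entering edge $b$ ends at
    a $1$-vertex, and either\/ {\rm(a)} $b$ is reachable from neither $x$ nor
    $y$, or\/ {\rm(b)} $y=(b,y')$, or\/ {\rm(c)} $y=b$.
  \end{itemize}
\end{lemma}

\begin{proof}
  We may assume that all $1$-vertices are reachable from $x$, since otherwise
  $[x]\le-\lambda$ and (i) holds. Call an edge a \emph{side edge} if it is not
  reachable from $x$ but its head is. Such a head is a $1$-vertex. Side edges
  exist, because $y$ leads to the output. Let $b$ be a side edge whose head
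  $w$ comes first in a topological order.

  The set $\{w\}$ is a gadget entered by~$b$. Let $G$ be an inclusion-maximal
  gadget entered by $b$, with other entering edge $a$ and leaving edge~$z$.
  Tracing the other in-edge of $w$ backwards inside $G$, we must arrive at~$a$.
  So $w$ is reachable from $a$, and $a$ is reachable from~$x$.

  \paragraph{Case 1:} $a\ne x$.\\
  Let $U$ be the set of vertices from which $a$ is reachable, and let $i$ be the
  number of $1$-vertices in~$U$. By the choice of $b$, no side edge ends in~$U$.
  So $x$ is the only edge entering $U$, and $[y]\le-\lambda i$ if $i\ge1$. If
  $i=1$, then (T2) gives the stated form of~$x$.

  As $U$ is not a bead, some edge other than $a$ leaves it. The tail of such an
  edge is a $2$-vertex, which we call \emph{leaking}. It has only one such edge.
  If $U$ has $s$ $2$-vertices, then $1+s-i$ edges leave $U$, so exactly $i$ of
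  the $2$-vertices are not leaking. Follow a path from $x$ to the first leaking
  vertex on it, and then leave $U$ by its leaking edge. The walk does this with
  probability at least $\theta:=2^{-(i+1)}$. Hence it uses $a$ with probability
  at most $1-\theta$.

  In the subnetwork generated by $x$, delete $G$ and $b$, and merge $a$ and $z$
  into one edge. The result $N'$ is bead-free: a bead would have to contain an
  end of the merged edge, and together with $G$ it would form a larger gadget
  entered by~$b$. Both $N'$ and $G$ have fewer than $M$ $1$-vertices. By (A)
  for $N'$ and (C) for $G$,
  \[
  [x]\ \le\ [x]'+(1-\theta)[a]_G-\theta\lambda|G|\ \le\
  F(1-\theta,0,\theta\lambda)\ =\ -h_{i+1}.
  \]
  This is (i) if $i=0$, and (ii) if $i\ge1$.

  \paragraph{Case 2:} $a=x$.\\
  If $b$ is not reachable from $y$, then (iii)(a) holds. Otherwise $b$ is a leaf
  of the tree of $y$, since only $2$-vertices are unreachable from~$x$. Depths
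  $0$ and $1$ give (c) and (b). If the depth is larger, let $r$ be the edge of
  depth $1$ from which $b$ is not reachable. By (T1),
  $E(r)\ge E(b)\ge E(z)+1$. In the subnetwork $N'$ generated by $z$ and $r$,
  (D) gives $[z]'+[r]'\le-2\mu$, and hence $[z]'\le-\mu-\frac12$. By (A) for
  $G$ we get $[x]\le[x]_G+[z]'\le-h_1$.
\end{proof}

In cases (iii)(a) and (iii)(b), let $z$ be the edge leaving $G$, and let $N'$
be the subnetwork generated by $z,y$ and by $z,y'$, respectively. Then
$|G|+|N'|\le|N|$, and both terms are positive. Thus the induction hypothesis
applies to $G$ and to~$N'$. In both cases $[x]\le[x]_G+[z]'$. Moreover,
\begin{equation}\label{eq:y}
  [y]\le[y]'-\lambda|G|\ \text{ in (a)},\qquad
  [y]\le1+\tfrac12\bigl([b]_G-\lambda|G|+[z]'+[y']'\bigr)\ \text{ in (b)}.
\end{equation}

The next lemma is the inductive step for (B). Its second part, which describes
the nearly extremal pairs, is needed for~(C).

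\begin{lemma}\label{lem:pair}
  Let $N$ be bead-free with $|N|\le M$, let $x,y$ be an open pair of tidy
  inputs, and let $2\le d\le8$. Suppose that $L_j(x,y)\le-c_j$ for all $j<d$.
  Then $L_d(x,y)\le-c_d$.

  If $d\in\{2,3\}$ and $L_d(x,y)>-c_d-\delta$, then case {\rm(iii)(b)} holds,
  the pair $z,y'$ is open in $N'$, and $L'_{d+1}(z,y')>-c_{d+1}-\delta$. If
  $d=3$, then in addition $|G|\ge2$.
\end{lemma}

\begin{proof}
  Put $\varepsilon=2^{-d}$ and $L_j=L_j(x,y)$. We go through the cases of
  Lemma~\ref{lem:side}. Case (iii)(c) cannot occur, since the pair is open. In
  all others except (iii)(b) we show $L_d\le-c_d$, with a margin of $\delta$ if
  $d\le3$.

  \paragraph{Case (i).}
  Here $L_d=(1-2\varepsilon)[x]+2\varepsilon L_1\le
  -(1-2\varepsilon)h_1-2\varepsilon$. This equals $-3312.5\,\omega$ for $d=2$,
  and is at most $-3041\,\omega$ for $d\ge3$.

  \paragraph{Case (ii), $i\ge2$.}
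  With $C=\frac{15}8(1-\varepsilon)$ we have
  $-L_d\ge C\,2^{-i}+\varepsilon\lambda i$. Since $\lambda\le C\le2\lambda$, the
  right side is smallest at $i=d$, where it equals $\varepsilon(C+\lambda d)$.
  For $d=2,\dots,8$ this is at least
  \[
  3676,\quad 2547,\quad 1602,\quad 958,\quad 556,\quad 316,\quad 177
  \]
  times $\omega$, which suffices.

  \paragraph{Case (ii), $i=1$, $d\ge3$.}
  Here $L_d=(1-4\varepsilon)[x]+4\varepsilon L_2\le
  -(1-4\varepsilon)h_2-4\varepsilon c_2$. This equals $-2688\,\omega$ for $d=3$,
  and is at most $-2145\,\omega$ for $d\ge4$.

  \paragraph{Case (ii), $i=1$, $d=2$.}
  Let $u$ be the out-edge of the vertex entered by $t,t'$, and let $N'$ be
  generated by $u,r,y$. From $E(x)=\frac94+\frac34E(u)+\frac14E(r)$ we get
  \[
  L_2\ \le\ \tfrac{27}{16}-\lambda+\tfrac9{16}[u]'+\tfrac3{16}[r]'+\tfrac14[y]'.
  \]
  Add to $N'$ either the new input $v=(r,y)$ or the new input $v'=(u,r)$. The
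  pairs $u,v$ and $y,v'$ are open, since a gadget entered by one of them would
  give a gadget of $N$ entered by $x,y$. By (B) for $L_1(u,v)$, $L_2(u,v)$, and
  $L_2(y,v')$,
  \begin{align*}
    \tfrac12[u]'+\tfrac14[r]'+\tfrac14[y]'&\le-\tfrac32,\\
    \tfrac34[u]'+\tfrac18[r]'+\tfrac18[y]'&\le-c_2-\tfrac14,\\
    \tfrac18[u]'+\tfrac18[r]'+\tfrac34[y]'&\le-c_2-\tfrac14 .
  \end{align*}
  The multipliers $\frac12,\frac25,\frac1{10}$ yield
  $L_2\le\frac{13}{16}-\lambda-\frac12c_2=-3536.5\,\omega$.

  \paragraph{Case (iii)(a).}
  By \eqref{eq:y}, (C), and (D),
  \[
  L_d\ \le\ (1-\varepsilon)[x]_G-\varepsilon\lambda|G|+L'_d(z,y)\ \le\ -h_d-g_d ,
  \]
  and \eqref{eq:table} applies.

  \paragraph{Case (iii)(b).}
  The pair $z,y'$ is open by (O1). By \eqref{eq:y} and (C),
  \[
  L_d\ \le\ (1-\varepsilon)[x]_G+\tfrac\varepsilon2[b]_G
   -\tfrac{\varepsilon\lambda}2|G|+\varepsilon+L'_{d+1}(z,y')
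  \ \le\ -q_d+L'_{d+1}(z,y').
  \]
  Now (B) for $N'$ and \eqref{eq:table} give both $L_d\le-c_d$ and the asserted
  lower bound on $L'_{d+1}(z,y')$. If $d=3$ and $|G|=1$, then $G$ has
  profile~$\pi_1$. In that case $q_3$ can be replaced by
  $1025\,\omega>q_3+\delta$, so $L_3\le-c_3-\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
  \textbf{(A)} Let $N$ and $x$ maximize $[x]$ subject to $|N|\le M$. By
  Lemma~\ref{lem:tidy}, $x$ is tidy. We may assume that $|N|\ge1$ and that all
  $1$-vertices are reachable from~$x$. Let $w$ be the first $1$-vertex in a
  topological order, with out-edge~$u$. By (T2) there are three possibilities.
  In each, $N'$ is the subnetwork generated by $u$ and, if present,~$r$.
  \begin{itemize}
  \item If $x=t$, then $[x]\le-\mu+[u]'<0$.
  \item If $x=(t,r)$, then
    $[x]\le\frac32-\lambda+L'_1(u,r)\le\frac32-\lambda-\mu<0$ by (D).
  \item If $x=(t,(t',r))$, then $u,r$ is open by (O1), and
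    $[x]\le c_2+L'_2(u,r)\le0$ by (B).
  \end{itemize}

  \medskip\noindent
  \textbf{(B)} For $d=1$, apply (A) to the new input $(x,y)$, using (O2). For
  $d=2,\dots,8$ in turn, take an open pair that maximizes $L_d$ subject to
  $|N|\le M$, and apply Lemmas~\ref{lem:tidy} and~\ref{lem:pair}. Finally,
  $L_9=\frac12[x]+\frac12L_8\le-c_9$.

  \medskip\noindent
  \textbf{(C)} It suffices to treat $\alpha\ge2\beta$. Indeed, the weights
  $(2,1,0)$, used for both orders of the inputs, then give
  $\alpha[x]+\beta[y]\le-\mu(\alpha+\beta)$ for $\beta\le\alpha\le2\beta$, and
  \eqref{eq:flat} applies. By continuity and scaling, assume $\beta>0$ and
  $\alpha+\beta=1$.

  Let $N$ maximize $\Phi(N):=\alpha[x]+\beta[y]-\gamma|N|$ among the bead-free
  networks with exactly two inputs and $|N|\le M$. This is the value for
  $\kappa=\lambda+\gamma$. All edges have positive flow and are therefore tidy.
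  Also $[y]\le[x]$, since otherwise we could interchange the inputs. Say that
  $N$ is \emph{dominated} by $(\xi,\eta,\nu)$ if $[x]\le\xi$, $[y]\le\eta$, and
  $|N|\ge\nu$. We are done if $N$ is dominated by a convex combination of
  the~$\pi_k$.

  Apply Lemma~\ref{lem:side}. In case (i), and in case (ii) with $i\le2$, we
  have $[y]\le[x]\le-h_3<-\mu$, so $N$ is dominated by~$\pi_1$. In case (ii) with
  $3\le i\le6$ it is dominated by $\pi_4$, as $h_7>\delta$. With $i\ge7$ it is
  dominated by~$\pi_5$. Case (iii)(a) cannot occur, since there are only two
  inputs.

  In case (iii)(b), the only inputs of $N'$ are $z$ and~$y'$. Put $\xi=[x]_G$ and
  $\nu=|G|$. From \eqref{eq:y} and $[z]'\le0$ we obtain
  \[
  \Phi(N)\ \le\ \tfrac12\Phi(G)+\tfrac12\Phi(N')
    +\Bigl(\tfrac\alpha2\,\xi+\beta\bigl(1-\tfrac{\lambda\nu}2\bigr)\Bigr).
  \]
  If $\nu\ge2$, the last term is negative because $\xi\le0$. If $\nu=1$, then
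  $\xi=-\mu$, and the last term is at most $\frac\alpha4(4-3\lambda)<0$. So the
  induction hypothesis gives $\Phi(N)\le F(\alpha,\beta,\gamma)$.

  There remains case (iii)(c), in which $y$ enters a $1$-vertex~$w^*$. Let $s$ be
  the other in-edge of $w^*$, and $u^*$ its out-edge. Let $k$ be the number of
  $1$-vertices that are not reachable from~$y$. Applying (A) to $u^*$ gives
  \begin{equation}\label{eq:age}
    [y]\ \le\ -\mu-\lambda k .
  \end{equation}

  \paragraph{Case 1:} $k=0$.\\
  Then $s$ is a leaf of the tree of $x$, so $x=s$ or $x=(s,r)$ by (T2). If
  $x=s$, then $w^*$ is the only vertex, since any others would form a bead. The
  profile is then~$\pi_1$. If $x=(s,r)$, deleting $w^*$ and the head of $x$ leaves
  a network $N'$ with the two inputs $u^*,r$. By (C) and~\eqref{eq:flat},
  \begin{align*}
    \Phi(N)&=\alpha(\tfrac32-\lambda)+\beta(1-\lambda)-\gamma
      +(\tfrac\alpha2+\beta)[u^*]'+\tfrac\alpha2[r]'-\gamma|N'|\\
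    &\le\alpha(\tfrac52-2\lambda)+\beta(2-2\lambda)-2\gamma
      \ \le\ F(\alpha,\beta,\gamma).
  \end{align*}

  \medskip
  For $k\ge1$, let $w$ be the first $1$-vertex not reachable from $y$, and let
  $u$ be its out-edge. Both in-edges of $w$ are leaves of the tree of $x$, so
  $x=(t,(t',r))$ by (T2). Deleting $w$ and the two $2$-vertices above it leaves
  a network $N'$ with inputs $u,r,y$. The pair $u,r$ is open by (O1), and
  \begin{equation}\label{eq:x}
    [x]\ =\ c_2+L'_2(u,r).
  \end{equation}
  Moreover $|N|\ge k+2$. For if $w^*$ were the only $1$-vertex reachable from
  $y$, the other vertices would form a bead.

  \paragraph{Case 2:} $k=1$.\\
  Here $[y]\le1-2\lambda=-6082\,\omega$ and $|N|\ge3$. Thus $N$ is dominated by
  \[
  \tfrac12(\pi_2+\pi_3)=\bigl(-434.5\,\omega,\ -4914.5\,\omega,\ \tfrac52\bigr)
  \]
  as soon as $[x]\le-434.5\,\omega$. All $1$-vertices of $N'$ are reachable from
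  $w^*$, so $s$ is a leaf of the tree of $r$ or of~$u$. By (T2) there are three
  subcases.

  \paragraph{Case 2.a:} $s$ is a leaf of the tree of $r$.\\
  Then $w^*$ is not reachable from $u$, so $[u]'\le-\lambda$. By \eqref{eq:x} and
  (B),
  \[
  [x]=c_2+\tfrac12[u]'+\tfrac12L'_1(u,r)\le c_2-\tfrac\lambda2-\tfrac12
  =-977.5\,\omega .
  \]

  \paragraph{Case 2.b:} $u=(s,r')$.\\
  Delete $w^*$ and the head of $u$ from $N'$, to get a network $N''$ with inputs
  $u^*,r',r$. Then $[x]=c_3+\frac38[u^*]''+\frac38[r']''+\frac14[r]''$. Apply (D)
  with $d=1$ to $u^*$ and the new input $(r',r)$, and again to $r'$ and the new
  input $(u^*,r)$. Averaging the two inequalities gives
  $[x]\le c_3-\mu-\frac12=-611\,\omega$.

  \paragraph{Case 2.c:} $u=s$.\\
  Deleting $w^*$ from $N'$ leaves a network with the two inputs $u^*,r$. If its
  profile is $(\xi,\eta,\nu)$, then that of $N$ is
  \[
  \bigl(3-2\lambda+\tfrac34\xi+\tfrac14\eta,\ \ 1-2\lambda+\xi,\ \ \nu+2\bigr).
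  \]
  So $\Phi(N)$ is a constant plus
  $(\frac34\alpha+\beta)\xi+\frac14\alpha\,\eta-\gamma\nu$. By (C), we need only
  consider the images of $\pi_1,\dots,\pi_5$ under this affine map. It sends
  $\pi_1$ to $\pi_3$, and $\pi_2$ to~$\pi_4$. The images of $\pi_3,\pi_4,\pi_5$
  have first coordinates $-869\,\omega$, $-662\,\omega$, and $-4059.25\,\omega$,
  and are dominated by $\frac12(\pi_2+\pi_3)$.

  \paragraph{Case 3:} $k\ge2$.\\
  If $[x]\le-\delta$, then $N$ is dominated by $\pi_4$, by \eqref{eq:age} and
  $|N|\ge4$. Otherwise $L'_2(u,r)>-c_2-\delta$ by~\eqref{eq:x}. Apply the second
  part of Lemma~\ref{lem:pair} with $d=2$, and then with $d=3$ to the resulting
  pair. This splits off two gadgets $G_1,G_2$ with $|G_2|\ge2$, neither of which
  is reachable from~$y$. Hence $k\ge1+|G_1|+|G_2|\ge4$.

  What remains is a network $N''$ with three inputs $z'',r'',y$, where
  $L''_4(z'',r'')>-c_4-\delta=-1568\,\omega$. In particular $|N''|\ge2$. If
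  $|N''|=2$, then $N''$ has no $2$-vertex, and
  $L''_4(z'',r'')\le2-2\lambda=-2498\,\omega$, a contradiction. So $|N''|\ge3$ and
  $|N|\ge7$. By (A) and \eqref{eq:age}, $N$ is dominated by~$\pi_5$. This
  proves~(C).

  \medskip\noindent
  \textbf{(D)} For an open pair, use (B) and $g_d\le c_d$. If $x,y$ enter a
  gadget $G$ with leaving edge $z$, let $N'$ be generated by~$z$. Then
  $[x]\le[x]_G+[z]'$ and $[y]\le[y]_G+[z]'$. The claim follows from (A) for $N'$
  and (C) for~$G$. This completes the induction.
\end{proof}

\medskip
\noindent{\bf Discussion.}
(1) It was observed in~\cite{KMSZ} that the upper bound given there makes no
use of planarity, and \cite{KMSZ0} raised the possibility that planarity might
help to improve it. Theorems~\ref{thm:lower} and~\ref{thm:upper} show that the
true coefficient is the same with and without it.

(2) The configuration $K$ can be read off from the table of constants. The
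equalities $c_d=q_d+c_{d+1}$ for $d=2,3,4$ correspond to its second, third, and
fourth parts, and the equality $c_5=h_5+g_5$ to its last two. There are close
competitors. For example, $\langle K_1,K_1,K_2,K_3,K_4,K_4,K_4\rangle$ has $19$
$1$-vertices and falls short of $19\lambda$ by only $h_6+g_6-c_6=15\,\omega$.
Such near ties are the reason why the induction tracks weights as small
as~$2^{-9}$.

(3) Theorem~\ref{thm:main} determines the worst case for each $n$ up to an
additive constant of $16\lambda<22$. We have not determined the exact maximum
for individual values of~$n$.

\end{document}
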